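\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{claim}{Claim}
\newtheorem{theor}{Theorem}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{propo}[theor]{Proposition}
\newtheorem{corol}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{quest}[theor]{Question}

\DeclareMathOperator{\cov}{\mathbf{cov}}
\newcommand{\covM}{\cov({\mathcal M})}
\newcommand{\eq}{\mathfrak{eq}}
\newcommand{\dom}{\mathfrak{d}}
\newcommand{\Reals}{{\mathbb R}}
\newcommand{\Integers}{{\mathbb Z}}
\newcommand{\Poset}{{\mathbb P}}
\newcommand{\rest}{{\restriction}}

\title[The translation covering number of a Polish group]
{The two values of the translation covering number of a Polish group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Polish groups, nowhere dense sets, cardinal invariants,
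strong measure zero, $o$-bounded groups}
\subjclass[2020]{03E17, 22A05, 54H11}

\begin{document}

\begin{abstract}
Let $\cov_G$ be the least number of translates of one closed nowhere dense
set which cover the non-discrete Polish group $G$. It is proved that
$\cov_G=\covM$ whenever $G$ is not locally compact. Together with the known
value $\eq$ in the locally compact case, this determines $\cov_G$ for every
$G$ and settles a problem of Miller and Stepr\=ans. The proof finds a uniform
copy of the Baire space in every non-locally compact Polish group. It also
shows that $o$-bounded Polish groups are locally compact, answering a question
of Rosendal. Finally, if $\covM=\dom$ then the Galvin--Mycielski--Solovay
theorem holds in no Polish groups other than the locally compact ones. This
confirms a conjecture of Hru\v s\'ak and Zapletal.
\end{abstract}
\maketitle

A non-discrete Polish group $G$ cannot be covered by fewer than $\covM$
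translates of a closed nowhere dense set, where $\covM$ is the least number of
meagre sets covering the real line. Miller and Stepr\=ans \cite{MS} wrote
$\cov_G$ for the least number of translates which does suffice for some such
set, and showed that it depends on the group. For Euclidean spaces, tori and
infinite products of finite groups it is the cardinal $\eq$ of
Definition~\ref{d:eq} below, which is consistently larger than $\covM$. Their
main theorem is a combinatorial criterion for the equality $\cov_G=\covM$.
They verified it for the infinite symmetric group, for Banach spaces with an
unconditional basis and for certain homeomorphism groups. They asked whether
the equality holds for all Polish groups which are not $\sigma$-compact
(equivalently, not locally compact), and whether $\covM$ and $\eq$ are the only
possible values.

Two large classes of groups have been dealt with since then. Dobrowolski and
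Marciszewski \cite{DM} proved that $\cov_G=\covM$ if $G$ is not locally compact
and has a complete left invariant metric. Hru\v s\'ak, Wohofsky and Zindulka
\cite{HWZ} proved that $\cov_G=\eq$ if $G$ is locally compact and not discrete.
The remaining case is Question~4.7 in the survey \cite{HZi} by Hru\v s\'ak and
Zindulka. It is settled by Theorem~\ref{t:main} below, so that, for every
non-discrete Polish group,
$$
\cov_G=\begin{cases}
\eq & \text{if $G$ is locally compact,}\\
\covM & \text{otherwise.}
\end{cases}
$$

The known arguments use infinite products of elements chosen from uniformly
discrete sets; see \cite{DM}, \cite{HWZ} and Proposition~3.4 of \cite{Ro}.
These products converge if there is a complete left invariant metric. In an
arbitrary Polish group they can be made to converge if there are only finitely
many choices for each factor, as in \cite{HZa}, but infinitely many choices are
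needed to reach $\covM$. The new observation is that the failure of
completeness itself supplies suitable factors. The inverses of a divergent left
Cauchy sequence form a set which is large in the left uniformity and
precompact in the right one. The first property keeps the products apart and
the second makes them converge. The same construction solves Problem~3.3 of
Rosendal \cite{Ro} (Corollary~\ref{c:obounded}) and, with a further argument,
proves a conjecture of Hru\v s\'ak and Zapletal \cite{HZa} on sets of strong
measure zero (Theorem~\ref{t:gms}).

In what follows $G$ is a Polish group with identity $1$, and
\emph{neighbourhood} means symmetric open neighbourhood of $1$. Products and
powers of subsets of $G$ are taken pointwise. Note that
$\overline{A}\subseteq AV$ for every set $A$ and neighbourhood $V$. A compatible
left invariant metric $d$ on $G$ is fixed. It need not be complete, but the
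compatible metric
$$D(x,y)=d(x,y)+d(x^{-1},y^{-1})$$
is complete by Corollary~1.2.2 of \cite{BK}.

The following invariants come from \cite{MS}.

\begin{defin}
Let $\alpha$ be a continuous action of $G$ on a non-empty Polish space $X$,
written $(g,x)\mapsto gx$. Then $\cov_\alpha$ is the least size of a set
$Q\subseteq G$ for which some closed nowhere dense $C\subseteq X$ satisfies
$QC=X$, provided there is such a set. Allowing $C$ to be meagre gives
$\cov^*_\alpha$. For the action of $G$ on itself by left translation the
notation is $\cov_G$ and $\cov^*_G$.
\end{defin}

Clearly $\covM\leq\cov^*_G\leq\cov_G$ if $G$ is not discrete. Upper bounds will
be obtained from the well-known combinatorial description of $\covM$; see
Lemma~2.4.2 of \cite{BJ}.

\begin{theor}\label{t:bart}
The cardinal $\covM$ is the least size of a family
${\mathcal F}\subseteq\omega^\omega$ such that for every
$\Gamma\in\omega^\omega$ some $f\in{\mathcal F}$ satisfies
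$f(n)\neq\Gamma(n)$ for all $n$.
\end{theor}

A set $A\subseteq G$ is \emph{left precompact} if for every neighbourhood $V$
there is a finite $F\subseteq G$ with $A\subseteq FV$; this is the same as being
totally bounded for $d$. It is \emph{right precompact} if $A^{-1}$ is left
precompact, that is, if the same holds with $VF$ in place of $FV$. Two standard
facts will be used.
\begin{itemize}
\item If $A$ is not left precompact then there are a neighbourhood $W$ and
points $y_i\in A$ for $i\in\omega$ such that the sets $y_iW$ are pairwise
disjoint.
\item If $A$ is both left and right precompact then every sequence in $A$ has a
$D$-Cauchy subsequence, so $\overline A$ is compact. In particular, if $G$ is
not locally compact then no neighbourhood is left precompact.
\end{itemize}
The next lemma is also standard.

\begin{lemma}\label{l:right}
Let $R$ and $S$ be right precompact subsets of $G$.
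\begin{itemize}
\item[(a)] For every neighbourhood $U$ there is a neighbourhood $V$ such that
$rVr^{-1}\subseteq U$ for all $r\in R$.
\item[(b)] $RS$ is right precompact.
\end{itemize}
\end{lemma}

\begin{proof}
Given $U$, choose a neighbourhood $W$ with $W^3\subseteq U$, a finite $F$ with
$R\subseteq WF$, and a neighbourhood $V$ with $aVa^{-1}\subseteq W$ for all
$a\in F$. Then $rVr^{-1}\subseteq W^3$ for $r\in R$, proving (a). If $E$ is a
finite set with $S\subseteq VE$ then
$RS\subseteq WFVE\subseteq W^2FE\subseteq UFE$, proving (b).
\end{proof}

It is through the following lemma that incompleteness is put to use.

\begin{lemma}\label{l:key}
If $d$ is not complete then every neighbourhood $V$ contains a set which is
right precompact but not left precompact.
\end{lemma}

\begin{proof}
Let $\{z_n\}_{n\in\omega}$ be a $d$-Cauchy sequence which does not converge.
Choose $N$ such that $z_n^{-1}z_N\in V$ for all $n\geq N$ and let
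$$R=\{z_n^{-1}z_N : n\geq N\}.$$
The set $R^{-1}$ is the range of the $d$-Cauchy sequence
$\{z_N^{-1}z_n\}_{n\geq N}$, so $R$ is right precompact. If $R$ were also left
precompact then $R^{-1}$ would have compact closure. The Cauchy sequence
$\{z_n\}_{n\in\omega}$ would then have a convergent subsequence, and so it
would converge.
\end{proof}

\begin{defin}\label{d:system}
A \emph{product system} in $G$ consists of neighbourhoods $V_n$ and points
$y_{n,i}\in V_n$, for $n,i\in\omega$, such that:
\begin{itemize}
\item[(P1)] $\{V_n\}_{n\in\omega}$ is a base at $1$ and
$V_{n+1}^3\subseteq V_n$ for all $n$;
\item[(P2)] for each $n$ the sets $y_{n,i}V_{n+1}^4$, $i\in\omega$, are pairwise
disjoint;
\item[(P3)] if $z_n\in\{1\}\cup\{y_{n,i}:i\in\omega\}$ for each $n$ then the
products $z_0z_1\cdots z_n$ converge in $G$.
\end{itemize}
\end{defin}

Restricting $n$ to an infinite subset of $\omega$ and renumbering gives another
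product system. Note also that the inclusions $V_{n+1}^3\subseteq V_n$ alone
imply that
\begin{equation}\label{e:nest}
\overline{yV_{m'}^2}\subseteq V_mV_{m+1}^3\subseteq V_m^2
\qquad\text{whenever $y\in V_m$ and $m<m'$.}
\end{equation}

\begin{theor}\label{t:system}
A Polish group has a product system if and only if it is not locally compact.
\end{theor}

\begin{proof}
By (P2) no $V_n$ in a product system has compact closure, so by (P1) a group
with a product system is not locally compact.

Now suppose that $G$ is not locally compact. Let $N_n$ be the open $d$-ball of
radius $2^{-n}$ around $1$ and let $V_0=N_0$. Suppose $V_n$ has been chosen.
Since it is not left precompact, there are points $y_{n,i}\in V_n$ and a
neighbourhood $W_n$ such that the sets $y_{n,i}W_n$, $i\in\omega$, are pairwise
disjoint. Let
$$R_n=\{1\}\cup\{y_{n,i}:i\in\omega\}.$$
If $d$ is not complete, use Lemma~\ref{l:key} to choose the $y_{n,i}$ from a
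right precompact set, so that $R_n$ is right precompact. Next choose a
neighbourhood $V_{n+1}$ with
$$V_{n+1}^4\subseteq V_n\cap W_n\cap N_{n+1}.$$
If $d$ is not complete then $R_0R_1\cdots R_n$ is right precompact by
Lemma~\ref{l:right}(b). In this case use Lemma~\ref{l:right}(a) to make
$V_{n+1}$ so small that also
\begin{equation}\label{e:conj}
pV_{n+1}p^{-1}\subseteq N_{n+1}\qquad\text{for all $p\in R_0R_1\cdots R_n$.}
\end{equation}

Conditions (P1) and (P2) hold by construction. To check (P3), let $z_n\in R_n$
and put $p_n=z_0z_1\cdots z_n$. Left invariance gives
$$d(p_n,p_{n+1})=d(1,z_{n+1})<2^{-n-1},$$
so the $p_n$ converge if $d$ is complete. If it is not, then \eqref{e:conj}
gives
$$d(p_{n+1}^{-1},p_n^{-1})=d(1,p_{n+1}p_n^{-1})
=d(1,p_nz_{n+1}p_n^{-1})<2^{-n-1}.$$
Hence $\{p_n\}_{n\in\omega}$ is $D$-Cauchy and converges in this case as well.
\end{proof}

Given a product system, let
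$y_s=y_{0,s(0)}y_{1,s(1)}\cdots y_{n-1,s(n-1)}$ for $s\in\omega^n$, with
$y_\emptyset=1$. For $f\in\omega^\omega$ let $x_f=\lim_n y_{f\rest n}$.

\begin{propo}\label{p:embed}
Let $f,f'\in\omega^\omega$ and $n\in\omega$.
\begin{itemize}
\item[(a)] If $f\rest n=f'\rest n$ then $x_f^{-1}x_{f'}\in V_n^4$.
\item[(b)] If $f\rest n\neq f'\rest n$ then $x_fV_n\cap x_{f'}V_n=\emptyset$.
\end{itemize}
Hence $f\mapsto x_f$ is a uniform embedding of $\omega^\omega$, with the metric
of first difference, into $(G,d)$.
\end{propo}

\begin{proof}
By \eqref{e:nest} each set $y_{f\rest n}V_n^2$ contains the closure of the next
one. Therefore $x_f\in y_{f\rest n}V_n^2$ for every $n$, and (a) follows. For
(b), let $k<n$ be least such that $f(k)\neq f'(k)$ and let $s=f\rest k$. Then
$$x_fV_n\subseteq y_sy_{k,f(k)}V_{k+1}^3
\quad\text{and}\quad
x_{f'}V_n\subseteq y_sy_{k,f'(k)}V_{k+1}^3,$$
and the sets on the right are disjoint by (P2).
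\end{proof}

If $x_f\in aV_{n+1}$ then $a\in x_fV_{n+1}$. By (b), therefore, all $f$ with
$x_f\in aV_{n+1}$ have the same value at $n$. In other words, there are
functions $\gamma_n:G\to\omega$ such that
\begin{equation}\label{e:gamma}
x_f\in aV_{n+1}\quad\text{implies}\quad f(n)=\gamma_n(a).
\end{equation}

\begin{theor}\label{t:main}
If $G$ is a Polish group which is not locally compact then
$$\cov_G=\cov^*_G=\covM.$$
\end{theor}

\begin{proof}
Only $\cov_G\leq\covM$ needs to be proved. Fix a product system and a dense
sequence $\{q_n\}_{n\in\omega}$ in $G$. The set
$$C=G\setminus\bigcup_{n\in\omega}V_{n+1}q_n$$
is closed and nowhere dense. Let $\mathcal F$ be a family of size $\covM$ as in
Theorem~\ref{t:bart}. Given $g\in G$, choose $f\in{\mathcal F}$ such that
$f(n)\neq\gamma_n(gq_n^{-1})$ for all $n$. By \eqref{e:gamma},
$x_f\notin gq_n^{-1}V_{n+1}$ for all $n$. This says that
$x_f^{-1}g\notin V_{n+1}q_n$ for all $n$, so $g\in x_fC$. Hence the sets $x_fC$
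for $f\in{\mathcal F}$ cover $G$.
\end{proof}

In fact the sets $A_n^j=\{x_f: f(n)=j\}$ and $B_n=V_{n+1}q_n$, together with
the tree $\omega^{<\omega}$, satisfy the hypotheses of the main theorem of
\cite{MS}. So the criterion found there applies to every non-locally compact
Polish group.

The group $G$ is \emph{$o$-bounded}, or \emph{Menger bounded}, if for every
sequence $\{U_n\}_{n\in\omega}$ of neighbourhoods there are finite sets $F_n$
with $G=\bigcup_nF_nU_n$. Rosendal asked whether this characterizes local
compactness among Polish groups. The case of groups with a complete left
invariant metric is Proposition~3.4 of \cite{Ro}.

\begin{corol}\label{c:obounded}
A Polish group is $o$-bounded if and only if it is locally compact.
\end{corol}

\begin{proof}
A locally compact Polish group is $\sigma$-compact and hence $o$-bounded. If
$G$ is not locally compact, fix a product system. Given finite sets $F_n$,
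choose $f$ with $f(n)\notin\gamma_n[F_n]$ for all $n$. Then
$x_f\notin\bigcup_nF_nV_{n+1}$ by \eqref{e:gamma}.
\end{proof}

A set $X\subseteq G$ has \emph{strong measure zero} if for every sequence
$\{U_n\}_{n\in\omega}$ of neighbourhoods there are $g_n\in G$ with
$X\subseteq\bigcup_ng_nU_n$. The next corollary was known for groups with a
complete left invariant metric; see \S4 of \cite{HZi}.

\begin{corol}\label{c:smz}
If $G$ is not locally compact then the least size of a subset of $G$ which does
not have strong measure zero is $\covM$.
\end{corol}

\begin{proof}
If $\mathcal F$ is as in Theorem~\ref{t:bart} then, by \eqref{e:gamma}, no set
of the form $\bigcup_ng_nV_{n+1}$ contains $\{x_f:f\in{\mathcal F}\}$.
Conversely, suppose that $|X|<\covM$ and that neighbourhoods $U_n$ are given.
Write $G=\bigcup_jg_{n,j}U_n$ for each $n$, and for $x\in X$ choose $h_x$ with
$x\in g_{n,h_x(n)}U_n$ for all $n$. By Theorem~\ref{t:bart} some $\Gamma$ agrees
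with each $h_x$ somewhere. Then $X\subseteq\bigcup_ng_{n,\Gamma(n)}U_n$.
\end{proof}

Attention now turns to the other value.

\begin{defin}\label{d:eq}
For $b:\omega\to\omega\setminus\{0,1\}$ let $\eq(b)$ be the least size of a
family ${\mathcal F}\subseteq\prod_nb(n)$ such that for every
$\Gamma\in\omega^\omega$ some $f\in{\mathcal F}$ satisfies $f(n)\neq\Gamma(n)$
for all $n$. Let $\eq$ be the least of the cardinals $\eq(b)$.
\end{defin}

Since $\eq(b)$ can only decrease when $b$ increases, this agrees with the
definition in \cite{MS}. The locally compact case will be proved for actions,
so that it includes the result of \cite{HWZ} quoted above. The proof of part
(c) is the argument of Galvin, Mycielski and Solovay, which Kysiak and Fremlin
extended to locally compact groups; see \cite{HWZ} and \S3 of \cite{HZi}.

\begin{propo}\label{p:action}
Let $\alpha$ be a continuous action of $G$ on a non-empty Polish space $X$, and
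let $Y$ be the set of points whose orbits are uncountable.
\begin{itemize}
\item[(a)] If $Y$ is not dense then $GM\neq X$ for every meagre
$M\subseteq X$, so $\cov_\alpha$ and $\cov^*_\alpha$ are undefined.
\item[(b)] If $Y$ is dense then
$\covM\leq\cov^*_\alpha\leq\cov_\alpha\leq\eq$.
\item[(c)] If $Y$ is dense and $G$ is locally compact then
$\cov^*_\alpha=\cov_\alpha=\eq$.
\end{itemize}
\end{propo}

\begin{proof}
(a) The stabilizer of a point outside $Y$ is a closed subgroup of countable
index, so it is open. Hence $X\setminus Y$ is covered by countably many closed
sets of the form $\{x: Vx=\{x\}\}$ with $V$ a neighbourhood. By the Baire
category theorem, some neighbourhood $V$ fixes every point of a non-empty open
set $O$. Write $G=\bigcup_{j\in\omega}Vg_j$. If $x\in O\cap vg_jM$ with
$v\in V$ then $x=v^{-1}x\in g_jM$. So $O\cap GM$ is meagre.

(b) An isolated point has a countable orbit. Hence $X$ has no isolated points,
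which gives the first inequality. For the last one, choose $b$ with
$\eq(b)=\eq$ and a sequence $\{q_n\}_{n\in\omega}$ in $Y$ which is dense in
$X$. For each neighbourhood $V$ the set $Vq_n$ is infinite, since countably many
left translates of $V$ cover $G$.

Let $V_0=G$ and $P_0=\{1\}$. Given a neighbourhood $V_n$ and a finite set
$P_n$, choose $y_{n,i}\in V_n$ for $i<b(n)$, one after another, so that
$y_{n,i}q_n\notin P_n^{-1}P_ny_{n,j}q_n$ for $j<i$. Then the finite sets
$P_ny_{n,i}q_n$ are pairwise disjoint. Let
$P_{n+1}=\bigcup_{i<b(n)}P_ny_{n,i}$. By continuity there are a neighbourhood
$V_{n+1}$ and an open set $B_n\ni q_n$ such that
\begin{itemize}
\item $V_{n+1}^3\subseteq V_n$;
\item $pV_{n+1}^2$ has $D$-diameter less than $2^{-n}$ for each
$p\in P_{n+1}$;
\item the sets $S_{n,i}=P_ny_{n,i}V_{n+1}^2B_n$, $i<b(n)$, are pairwise
disjoint.
\end{itemize}
For $f\in\prod_nb(n)$ it follows from \eqref{e:nest} and the completeness of
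$D$ that the sets $y_{0,f(0)}\cdots y_{n,f(n)}V_{n+1}^2$ have a common point
$g_f$. Then $g_fB_n\subseteq S_{n,f(n)}$ for all $n$.

Let $C=X\setminus\bigcup_nB_n$, which is closed and nowhere dense, and let
$\mathcal F$ witness $\eq(b)$. Given $x\in X$, let $\Gamma(n)$ be the unique $i$
with $x\in S_{n,i}$, or $0$ if there is none. If $f\in{\mathcal F}$ differs from
$\Gamma$ everywhere then $x\in g_fC$. Hence $\cov_\alpha\leq\eq$.

(c) Suppose that $Q\subseteq G$, $|Q|<\eq$ and $M\subseteq\bigcup_nC_n$, where
the $C_n$ are increasing closed nowhere dense sets. It must be shown that
$QM\neq X$. Write $G$ as an increasing union of non-empty compact sets $K_n$
and fix a complete metric on $X$. By induction on $n$, choose integers
$b(n)\geq2$, sets $E_{n,i}\subseteq G$ for $i<b(n)$ which cover $K_n$, and
non-empty open sets $O_s\subseteq X$ for $s\in\prod_{k<n}b(k)$, such that
$O_\emptyset=X$ and
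$$\overline{O_{s^\frown i}}\subseteq O_s,\qquad
\operatorname{diam}O_{s^\frown i}<2^{-n},\qquad
O_{s^\frown i}\cap E_{n,i}C_n=\emptyset.$$
To carry out step $n$, consider $g\in K_n$. For each of the finitely many $s$
of length $n$ choose $z_s\in O_s\setminus gC_n$. By continuity there are an open
set $E\ni g$ and arbitrarily small open sets around the points $z_s$ which are
disjoint from $EC_n$. Finitely many such sets $E$ cover $K_n$. Listing them,
with a repetition if necessary, completes the step.

For $g\in Q$ choose $f_g\in\prod_nb(n)$ such that $g\in E_{n,f_g(n)}$ whenever
$g\in K_n$. Partition $\omega$ into infinitely many infinite sets and apply the
inequality $|Q|<\eq$ on each of them. This yields $\Gamma\in\prod_nb(n)$ which
agrees with each $f_g$ infinitely often. Let $x\in\bigcap_nO_{\Gamma\rest n}$.
For each $g\in Q$ there are infinitely many $n$ with $x\notin gC_n$, and so
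$x\notin gM$.
\end{proof}

\begin{corol}\label{c:dichotomy}
Let $G$ be a non-discrete Polish group. If $G$ is locally compact then
$\cov_G=\cov^*_G=\eq$, and otherwise $\cov_G=\cov^*_G=\covM$.
\end{corol}

\begin{proof}
Combine Theorem~\ref{t:main} with Proposition~\ref{p:action}(c).
\end{proof}

Proposition~\ref{p:action}(c) also gives the value $\eq$ for the action of the
isometry group on $\Reals^n$ for every $n\geq1$, the subject of the last
question in \cite{MS}.

The remainder of this note concerns which sets $X$, rather than which
cardinalities, can satisfy $XM=G$ for a meagre set $M$. Following \cite{HWZ},
call $G$ a \emph{GMS group} if $XM\neq G$ whenever $X\subseteq G$ has strong
measure zero and $M\subseteq G$ is meagre. Galvin, Mycielski and Solovay showed
that $\Reals$ is a GMS group. Kysiak and Fremlin independently proved the same
for all locally compact Polish groups; see Theorem~3.5 of \cite{HZi}. Under the
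Borel Conjecture every Polish group is a GMS group, so a converse requires some
hypothesis. Assuming the Continuum Hypothesis, the converse is known for
$\Integers^\omega$ by \cite{HWZ}. Hru\v s\'ak and Zapletal \cite{HZa} proved it
for groups with a two-sided invariant metric and for closed subgroups of the
infinite symmetric group, and conjectured it for all Polish groups.

The conjecture will be proved under the weaker hypothesis $\covM=\dom$, where
$\dom$ is the dominating number. As in \cite{HZa}, a special nowhere dense set
is constructed in ZFC and the hypothesis enters only in a final transfinite
construction. One more supply of factors is needed.

\begin{lemma}\label{l:jump}
Suppose that $G$ is not locally compact, $V$ is a neighbourhood and
$\{q_k\}_{k\in\omega}$ is a sequence in $G$. Then there are a neighbourhood $W$
and points $u_i\in V$ for $i\in\omega$ such that, whenever $j<i$ and
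$k,l\leq i$,
$$u_i\notin u_jW\qquad\text{and}\qquad u_iq_k^{-1}\notin Wu_jq_l^{-1}.$$
\end{lemma}

\begin{proof}
Choose a neighbourhood $U$ with $U^2\subseteq V$. Then choose a neighbourhood
$W$ and points $a_r\in U$ such that the sets $a_rW$, $r\in\omega$, are pairwise
disjoint. All the products $a_r^{-1}a_t$ belong to $V$.

Let $F$ be finite and $c\in F$. If $a_r^{-1}a_t\in cW$ then $a_rc\in a_tW$, and
for given $r$ this holds for at most one $t$. If $a_r^{-1}a_t\in Wc$ then
$a_tc^{-1}\in a_rW$, and for given $t$ this holds for at most one $r$. So at
most $2N|F|$ of the $N^2$ pairs $r,t<N$ satisfy $a_r^{-1}a_t\in FW\cup WF$.
Taking $N>2|F|$ shows that $V\not\subseteq FW\cup WF$.

Now choose $u_i\in V\setminus(F_iW\cup WF_i)$ by induction, where
$F_i=\{u_jq_l^{-1}q_k: j<i\text{ and }k,l\leq i\}$. Since $u_j\in F_i$ for
$j<i$, both requirements are met.
\end{proof}

\begin{propo}\label{p:catch}
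Suppose that $G$ is not locally compact. There is a closed nowhere dense set
$C\subseteq G$, and for each sequence $\vec U=\{U_n\}_{n\in\omega}$ of
neighbourhoods there is a set $O(\vec U)$ of the form $\bigcup_ng_nU_n$, with
the following property. If $K\subseteq G$ is compact and $\mathcal U$ is a
family of fewer than $\covM$ sequences of neighbourhoods, then there is $x\in G$
such that $K\subseteq xC$ and $x\in O(\vec U)$ for all $\vec U\in{\mathcal U}$.
\end{propo}

\begin{proof}
Fix a dense sequence $\{q_k\}_{k\in\omega}$ in $G$. Take a product system and
thin it out inductively as follows. Once $V_m$ has been selected, apply
Lemma~\ref{l:jump} to it to obtain $W_m$ and points $u_{m,i}\in V_m$. Then
select $V_{m+1}$ far enough along the original system that
\begin{equation}\label{e:thin}
V_{m+1}^8\subseteq W_m\qquad\text{and}\qquad
q_mV_{m+1}^3q_m^{-1}\subseteq V_m.
\end{equation}
From now on $V_m$ and $y_{m,i}$ refer to the resulting product system.

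\begin{claim}\label{cl:escape}
If $L\subseteq G$ is compact and $m\in\omega$ then, for all but finitely many
$i$,
$$y_{m,i}\notin Lq_mV_{m+1}^3\qquad\text{and}\qquad
u_{m,i}\notin\bigcup_{m\leq k\leq i}Lq_kV_{k+1}^3.$$
\end{claim}

\begin{proof}
By compactness, for each $k$ the set $Lq_kV_{k+1}^3$ is covered by finitely many
left translates of $V_{k+1}^4$. By (P2), a left translate of $V_{m+1}^4$
contains $y_{m,i}$ for at most one $i$. This proves the first assertion.

If the second fails then, for infinitely many $i$, there is $k(i)$ with
$m\leq k(i)\leq i$ and $u_{m,i}\in Lq_{k(i)}V_{k(i)+1}^3$. For $k\geq m$, a left
translate of $V_{k+1}^4$ contains $u_{m,i}$ for at most one $i$, because
$V_{k+1}^8\subseteq W_m$. Hence each value of $k(i)$ occurs only finitely often,
and $k(i)\to\infty$. By \eqref{e:thin},
$$u_{m,i}q_{k(i)}^{-1}\in LV_{k(i)}.$$
Since $L$ is compact and the $V_k$ form a decreasing base at $1$, these points
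have a convergent subsequence. So there are $j<i$ with
$u_{m,i}q_{k(i)}^{-1}\in W_mu_{m,j}q_{k(j)}^{-1}$. As $k(i),k(j)\leq i$, this
contradicts the choice of the $u_{m,i}$.
\end{proof}

Let $C=G\setminus\bigcup_kV_{k+1}q_k^{-1}$. This set is closed and nowhere
dense, and
\begin{equation}\label{e:catch}
K\subseteq xC\quad\text{if and only if}\quad
x\notin\bigcup_kKq_kV_{k+1}.
\end{equation}
Let $H$ be the countable subgroup generated by all the $y_{m,i}$ and $u_{m,i}$.
Let $\{(z_n,m_n)\}_{n\in\omega}$ enumerate $H\times\omega$ with each pair listed
infinitely often. Given $\vec U$, choose $i_n\geq\max(n,m_n)$ with
$V_{i_n+1}^2\subseteq U_n$, and put
$$g_n=z_nu_{m_n,i_n},\qquad O(\vec U)=\bigcup_ng_nU_n.$$

Now let $K$ and $\mathcal U$ be given. Define $\Poset$ to be the countable set
of all $(z,m)\in H\times\omega$ such that
$$zV_m^2\cap Kq_kV_{k+1}=\emptyset\qquad\text{for all $k<m$.}$$
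Say that $(z',m')$ \emph{extends} $(z,m)$ if $m'>m$ and
$\overline{z'V_{m'}^2}\subseteq zV_m^2$. This relation is transitive, and
$(1,0)\in\Poset$.

\begin{claim}\label{cl:extend}
If $(z,m)\in\Poset$ then, for all but finitely many $i$, both $(zy_{m,i},m+1)$
and $(zu_{m,i},i+1)$ belong to $\Poset$ and extend $(z,m)$.
\end{claim}

\begin{proof}
Let $i\geq m$ satisfy the conclusion of Claim~\ref{cl:escape} for $L=z^{-1}K$,
and let $(z',m')$ be either of the two pairs. It extends $(z,m)$ by
\eqref{e:nest}, so $z'V_{m'}^2$ misses $Kq_kV_{k+1}$ for $k<m$. If $m\leq k<m'$
then $z'\notin Kq_kV_{k+1}^3$ and $V_{m'}^2\subseteq V_{k+1}^2$. So
$z'V_{m'}^2$ misses $Kq_kV_{k+1}$ for these $k$ as well.
\end{proof}

For $r\in\omega$ and $\vec U\in{\mathcal U}$ let
\begin{align*}
\Delta_r&=\{(z,m)\in\Poset: zV_m^2\text{ has $D$-diameter less than }2^{-r}\},\\
\Delta_{\vec U}&=\{(z,m)\in\Poset: zV_m^2\subseteq O(\vec U)\}.
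\end{align*}
Every $(z,m)\in\Poset$ has an extension in each of these sets. For $\Delta_r$,
apply the first kind of extension in Claim~\ref{cl:extend} repeatedly. This
gives extensions $(w_t,m+t)\in\Poset$ for $t\geq1$, and the $w_t$ converge by
(P3). By (P1) and the continuity of multiplication, the diameters of the sets
$w_tV_{m+t}^2$ tend to $0$. For $\Delta_{\vec U}$, take $n$ with
$(z_n,m_n)=(z,m)$ so large that $i_n$ satisfies the conclusion of
Claim~\ref{cl:extend}. Then $(g_n,i_n+1)$ belongs to $\Poset$ and extends
$(z,m)$, and $g_nV_{i_n+1}^2\subseteq g_nU_n$.

The sequences in $\Poset$ in which each term extends the preceding one form a
non-empty closed subset of $\Poset^\omega$, where $\Poset$ is discrete. In this
Polish space, the sequences meeting any one of the sets above form a dense open
set. There are fewer than $\covM$ such sets, so some sequence meets them all.
The sets $zV_m^2$ along this sequence have nested closures and diameters tending
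to $0$, so they have a common point $x$. Then $x\in O(\vec U)$ for all
$\vec U\in{\mathcal U}$. Since $m$ tends to infinity along the sequence,
$x\notin Kq_kV_{k+1}$ for every $k$. Hence $K\subseteq xC$ by \eqref{e:catch}.
\end{proof}

\begin{theor}\label{t:gms}
Assume $\covM=\dom$. Then a Polish group is a GMS group if and only if it is
locally compact. Indeed, if $G$ is not locally compact then $XC=G$ for some set
$X$ of strong measure zero and some closed nowhere dense set $C$.
\end{theor}

\begin{proof}
In view of the theorem of Kysiak and Fremlin, only the last assertion needs
proof. Let $C$ and the sets $O(\vec U)$ be given by Proposition~\ref{p:catch}.
Let $\{h_\xi\}_{\xi<\dom}$ be cofinal in $\omega^\omega$ under the pointwise
order, and let $\varphi:\omega^\omega\to G$ be a continuous surjection. The
compact sets $K_\xi=\{\varphi(f):f\leq h_\xi\}$ cover $G$. Fix a decreasing base
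$\{N_j\}_{j\in\omega}$ of neighbourhoods and let
$\vec U^\xi=\{N_{h_\xi(n)}\}_{n\in\omega}$.

Since $\dom=\covM$, Proposition~\ref{p:catch} provides, for each $\xi<\dom$, a
point
$$x_\xi\in\bigcap_{\eta\leq\xi}O(\vec U^\eta)\qquad\text{with}\qquad
K_\xi\subseteq x_\xi C.$$
Let $X=\{x_\xi:\xi<\dom\}$, so that $XC=G$.

To see that $X$ has strong measure zero, let neighbourhoods $U_n$ be given.
Choose $\eta$ with $N_{h_\eta(n)}\subseteq U_{2n}$ for all $n$. The set
$\{x_\xi:\xi\geq\eta\}$ is contained in $O(\vec U^\eta)$, so it is covered by one
left translate of each $U_{2n}$. The rest of $X$ has size less than $\covM$. By
Corollary~\ref{c:smz} it is covered by one left translate of each $U_{2n+1}$.
\end{proof}

The argument does not show that $\covM=\dom$ is the weakest possible hypothesis.

\begin{quest}
Is it consistent that some non-locally compact Polish group is a GMS group
while another is not?
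\end{quest}

For actions of non-locally compact groups, Proposition~\ref{p:action} gives only
upper and lower bounds. Both can be attained by one group: the action of
$\Integers^\omega\times\Reals$ on itself has the value $\covM$, while its action
on $\Reals$ through the second factor has the value $\eq$. Whether anything else
can happen is left open.

\begin{quest}
If $\alpha$ is a continuous transitive action of a Polish group on an
uncountable Polish space, must $\cov_\alpha$ be equal to $\covM$ or to $\eq$?
\end{quest}

\end{document}
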